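\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spl}{\operatorname{Spl}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}

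\begin{document}
\title{On the Poisson function fields of moduli spaces of bundles on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every Poisson structure on a del Pezzo surface $X$ and for all Chern classes, the general symplectic leaf of a moduli space of vector bundles on $X$ is birationally symplectomorphic to a power of $X$. When the rank and the first Chern class are coprime, the whole moduli space is Poisson birational to the product of a power of $X$ with a projective space of Casimir parameters.

We also construct a complete system of commuting Hamiltonians on each of these moduli spaces from ratios of determinants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over $\CC$. For varieties $V$, $V'$ equipped with bivector fields, $V\sim V'$ means that some birational map identifies the two bivector fields. A weak del Pezzo surface is a smooth projective surface whose anticanonical bundle is nef and big.

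A basic problem about a moduli space is to describe its field of rational functions. For bundles on rational surfaces this problem has a long history (see \cite{CMR} and the references there). Schofield \cite{Sch2} proved that a moduli space of bundles on $\PP^2$ is birational to a space of tuples of $h\times h$ matrices up to conjugation, where $h$ is the divisibility of the Chern character. It is therefore rational for $h\le 4$, while for general $h$ its rationality is a well-known open question.

These function fields carry more structure. By work of Mukai, Tyurin and Bottacin \cite{Muk,Tyu,Bot1}, every anticanonical section $s$ of a surface induces a Poisson structure $\Pi_s$ on its moduli spaces of bundles. One is thus led to a finer problem, in the spirit of Gelfand and Kirillov: describe the function field together with its bracket, and decide whether it has canonical coordinates.

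Answers are known mainly in ranks zero and one. In rank one the moduli spaces are Hilbert schemes, whose brackets are described in \cite{Bot2}. For sheaves supported on curves, separation of variables relates the symplectic leaves to Hilbert schemes \cite{Hur}, and many Poisson birational maps are constructed in \cite{Rai1,Rai2}. In higher rank, Friedman, Bridgeland and Yoshioka \cite{Fri,Bri,Yos} showed that moduli spaces on elliptic surfaces are birational, as varieties, to Hilbert schemes (up to a Picard variety) when the rank and the fibre degree are coprime. Polishchuk \cite{Pol} found Poisson birational maps between some related moduli spaces attached to an elliptic curve. Poisson fields in two variables are studied in \cite{GZ}. We know of no earlier description of the Poisson fields in arbitrary rank, even for $\PP^2$.

In this paper, we give such a description. The divisor of $s$ is allowed to be singular, reducible or non-reduced. We call $r$ and $c_1$ \emph{coprime} if no prime divisor of $r$ divides $c_1$ in $\Pic X$.

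\begin{theorem}\label{main1}
Let $X$ be a weak del Pezzo surface and $0\ne s\in H^0(K_X^{-1})$. Let $M$ be an irreducible component of the moduli space of simple (for example, stable) vector bundles on $X$ of rank $r\geq 2$ and first Chern class $c_1$. Put $c=\gcd(r,c_1\cdot K_X)$. Then $\dim M=2g+c-1$ for an integer $g\geq 0$, and the following statements hold:
\begin{enumerate}
\item the field of Casimir functions of $(M,\Pi_s)$ is the function field of $\PP^{c-1}$, and there is a generically finite map $B\to\PP^{c-1}$ of degree at most $c$ with
$$M\times_{\PP^{c-1}}B\sim (X,s)^g\times B,$$
where $B$ has the zero bracket; in particular, the general symplectic leaf of $M$ is birationally symplectomorphic to $(X,s)^g$;
\item if $r$ and $c_1$ are coprime, then $M\sim (X,s)^g\times\PP^{c-1}$.
\end{enumerate}
\end{theorem}

In case (2), the field $\CC(M)$ is thus freely generated by $c-1$ Casimir functions and by $g$ mutually commuting pairs $(x_i,y_i)$ with
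\begin{equation}\label{normal}
\{x_i,y_i\}=1,\qquad \{x_i,y_i\}=\lambda x_iy_i,\qquad\text{or}\qquad \{x_i,y_i\}=y_i^2-x_i^3-g_2x_i-g_3,
\end{equation}
according to the type of $s$. The three data $g$, $c$ and the birational type of $(X,s)$ form a complete set of invariants when $g\geq1$ (Corollary \ref{classif}). Part (1) shows that the general leaves are rational for all Chern classes, including those for which the rationality of $M$ is unknown.

Our second result produces Hamiltonians. Choose a section $s'$ of $K_X^{-1}$ that has a smooth divisor and is not proportional to $s$. Let $U$ be a stable bundle of rank $r/c$ and degree $-c_1\cdot K_X/c$ on a smooth member of the pencil $\langle s,s'\rangle$. For $F\in M$, the complex $\RHom(F,U)$ is represented by a square matrix. Its determinant $\Delta_U$ is a section of a line bundle on the moduli stack, and this line bundle does not depend on $U$.

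\begin{theorem}\label{main2}
In the situation of Theorem \ref{main1}, let $U_0,\dots,U_{g+c-1}$ be general bundles as above. Then the functions
$$\Delta_{U_j}/\Delta_{U_0},\qquad j=1,\dots,g+c-1,$$
are algebraically independent and commute for every bracket of the pencil $\langle\Pi_s,\Pi_{s'}\rangle$. The field that they generate contains the Casimir functions of $\Pi_s$. Their general level set is birational to the Jacobian of a curve of genus $g$ if $c\geq 2$, and to a product of $g$ elliptic curves if $c=1$.
\end{theorem}

The $\Delta_U$ are the sheaf-theoretic form of Schofield's determinantal semi-invariants \cite{Sch1}. Ratios of such determinants, taken along a one-parameter family, are used to read off the summands of a generic decomposition in \cite{Rin} for tame quivers and in \cite{CC} for gentle algebras. Here the generic decomposition is Atiyah's \cite{Ati}, on each member of the pencil, and the determinants cut out a spectral curve as in \cite{FMW}.

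Section \ref{sec:back} recalls the Poisson structures and the birational types of Poisson rational surfaces. In Section \ref{sec:sym}, we prove that a symmetric power of such a surface is birationally symplectomorphic to the Cartesian power. Section \ref{sec:curves} reduces moduli of line bundles on curves to symmetric powers. In Section \ref{sec:ell}, we transform bundles into line bundles on curves, treating all singular fibres at once. The main theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:rem} lists the questions that remain.

\section{Background}\label{sec:back}
\subsection{Poisson structures on moduli spaces}
Let $\Sigma$ be a smooth projective rational surface with canonical bundle $K$, and let $0\ne s\in H^0(K^{-1})$ have divisor $D$. Multiplication by $s$ is a morphism $A\otimes K\to A$, natural in $A\in D^b(\Sigma)$. We suppress shifts and twists by $K$ when composing morphisms. Serre duality is given by traces $\tr\colon\Ext^2(A,A\otimes K)\to\CC$ which satisfy $\tr(uv)=(-1)^{\deg u\deg v}\tr(vu)$.

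Let $\Spl(\Sigma)$ be the algebraic space of simple sheaves \cite{AK}. A flat family of simple sheaves over a smooth base $M$ is \emph{complete} if its Kodaira--Spencer maps $T_mM\to\Ext^1(A,A)$ are bijective. The map $M\to\Spl(\Sigma)$ is then \'etale, so small deformations of members of the family are again members. Universal sheaves exist only \'etale locally. As all our constructions are unaffected by twisting with a line bundle from the base, we argue as if they existed globally.

The cotangent spaces of a complete family are the spaces $\Ext^1(A,A\otimes K)$, and its bivector is
$$\Pi_s\colon \Ext^1(A,A\otimes K)\to\Ext^1(A,A),\qquad \kappa\mapsto s\kappa .$$
It is skew-symmetric by the cyclicity of the trace, and it is unchanged when the family is twisted by a line bundle on $\Sigma$. For vector bundles it is the Poisson structure of \cite{Tyu,Bot1}. If $F$ is a simple vector bundle, then $\Hom(F,F\otimes K)=0$, since an endomorphism vanishing along $D$ is zero. Hence $\Ext^2(F,F)=0$, and $\Spl(\Sigma)$ is smooth at $F$.

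Let $u\colon A\to A'$ be a fibre of a morphism of flat families over $M$. The Kodaira--Spencer classes $\eta$ and $\xi$ of a tangent vector for the two families satisfy $u\eta=\xi u$. Consequently,
\begin{equation}\label{covector}
\tr(u\vartheta\,\xi)=\tr(\vartheta u\,\eta)\qquad\text{for all }\vartheta\in\Ext^1(A',A\otimes K).
\end{equation}
In other words, $u\vartheta$ and $\vartheta u$ define the same covector on $M$.

A flat family of sheaves whose supports avoid $D$ defines Mukai's $2$-form $\tau(\xi,\xi')=\tr(s^{-1}\xi\xi')$ on its base \cite{Muk}. For a complete family, $\tau$ is the inverse of $\Pi_s$. For the family of points of $\Sigma\setminus D$, it is the form $\omega=s^{-1}$, up to a sign that depends on conventions. The form $\tau$ is additive in short exact sequences of flat families, because the Kodaira--Spencer classes respect the filtration and the trace is additive.

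\subsection{Rational Poisson surfaces}
We will use the following result of Harbourne \cite[Theorem III.1(a)]{Har}.

\begin{theorem}\label{harb}
If $L$ is a nef line bundle on $\Sigma$ with $-K\cdot L\geq2$, then $H^1(L)=0$ and $|L|$ has no base points.
\end{theorem}

The next lemma is well known. It allows us to ignore signs from now on.

\begin{lemma}\label{forms}
Suppose that $\Sigma$ has a birational morphism to $\PP^2$. Then $\CC(\Sigma)=\CC(x,y)$ with one of the brackets \eqref{normal}, the cubic in the last of them being smooth. Moreover, $(\Sigma,s)\sim(\Sigma,-s)$, and $(\Sigma,s)$ is Poisson birational to a plane whose bivector vanishes on an integral cubic.
\end{lemma}

\begin{proof}
Push $s$ forward to $\PP^2$, so that $\omega=dx\wedge dy/P$ with $P$ a cubic. If the cubic is smooth, we get the third bracket. Otherwise, put a singular point at $(0:1:0)$, so that $P=P_1(x)y+P_0(x)$ with $\deg P_1\le2$.

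If $P_1=0$, then $\omega=dx\wedge d(y/P_0)$. If $P_1\neq0$, then $\omega=(dx/P_1)\wedge dP/P$. For a suitable coordinate $v$ on the $x$-line, $dx/P_1$ is either a multiple of $dv/v$ or equal to $dv$. In the latter case $\omega=d(v/P)\wedge dP$.

The same computation shows that cuspidal and nodal cubics realize the first two brackets, with any $\lambda\ne0$. The sign of a bracket \eqref{normal} is reversed by $x\leftrightarrow y$ in the first two cases, and by $y\mapsto-y$ in the third.
\end{proof}

For a closed rational $2$-form on a variety, let $\Per\subseteq\CC$ be the intersection of its groups of periods on $H_2(U,\ZZ)$, where $U$ runs through the smooth dense Zariski open sets on which the form is regular. This group is a birational invariant.

\begin{lemma}\label{periods}
For $\Sigma$ as in Lemma \ref{forms} and $g\geq1$, the group $\Per$ of $(\Sigma,s)^g$ does not depend on $g$, and it determines $(\Sigma,s)$ up to $\sim$.
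\end{lemma}

\begin{proof}
According to the three cases \eqref{normal}, let $V$ be $\CC^2$, $(\CC^*)^2$, or the complement in $\PP^2$ of a smooth cubic $\Gamma$. In the last case $H_2(V,\ZZ)$ is generated by tubes around loops in $\Gamma$. The periods of $\omega$ on $V$ therefore form the group $0$, $4\pi^2\lambda^{-1}\ZZ$, or $2\pi i\Lambda$, where $\Lambda$ is the period lattice of $\Res_\Gamma\omega$. The periods on $V^g$ lie in the same group.

Conversely, a dense open subset of $V^g$ meets a general slice $V\times\{\mathrm{pt}\}$ in the complement of a curve. The tori $|x|=\epsilon_1$, $|y|=\epsilon_2$ and the tubes can be chosen to avoid this curve. So $\Per$ is the group just found. It determines $\pm\lambda$ in the second case, and the pair $(\Gamma,\Res_\Gamma\omega)$ in the third.
\end{proof}

\section{Symmetric powers}\label{sec:sym}
Let $\Sigma^{[g]}$ be the Hilbert scheme of $g$ points, equipped with the rational form $\omega^{[g]}=\sum_i z_i^*\omega$, where $z_1,\dots,z_g$ are the points of a reduced subscheme. Up to $\sim$, it depends only on $g$ and on the birational type of $(\Sigma,s)$.

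\begin{prop}\label{sym}
For $\Sigma$ as in Lemma \ref{forms}, we have $\Sigma^{[g]}\sim\Sigma^g$.
\end{prop}

For the first bracket \eqref{normal} this is classical, and a quantum version for the second is proved in \cite{FH}. Our proof treats the three cases together. It uses Abel's theorem in the form of \cite{Gri}, and for $g=2$ it is the third-point construction on a cubic surface (compare \cite{GS}).

\begin{proof}
We may assume that $\omega$ is a form on $\PP^2$ whose polar divisor is an integral cubic $\Gamma$, and that $\Sigma$ is the blow-up of nine distinct smooth points of $\Gamma$. The strict transform, again denoted by $\Gamma$, is nef with $\Gamma^2=0$. Put $\rho=\Res_\Gamma\omega$. Let $\ell$ be the class of a line and $e_i$ the exceptional curves. The classes
$$\ell,\qquad \Gamma+e_7+e_8+e_9,\qquad \Gamma+(\ell-e_1)+e_9$$
are nef, have degree $3$ on $\Gamma$, and have squares $1$, $3$ and $5$. Fix $g\geq2$. Adding a multiple of $\Gamma$ to one of them, we get a nef line bundle $L$ with $L\cdot\Gamma=3$ and $L^2=2g-1$. By Theorem \ref{harb}, $|L|$ is base point free and $h^0(L)=g+2$. Its general member is a smooth connected curve of genus $g-1$. The line bundle $N=L|_\Gamma$ embeds $\Gamma$ in a plane $\PP_N$.

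\emph{The map.} Consider a general pencil $\langle\alpha,\beta\rangle\subset H^0(L)$. It has $2g-1$ distinct base points, none of them on $\Gamma$, and $Q=\{\beta=0\}$ is smooth and transversal to $\Gamma$. Restriction to $Q$ shows that every section of $L$ through all the base points belongs to the pencil. So some set $Z$ of $g$ base points imposes independent conditions on $L$, and the pencil is $H^0(I_Z\otimes L)$. By openness, a general $Z\in\Sigma^{[g]}$ arises in this way. Let $Z'$ consist of the other $g-1$ base points, and let $x\in\PP_N$ be the point defined by the restriction of the pencil to $\Gamma$. We obtain a rational map
$$\Sigma^{[g]}\dashrightarrow\Sigma^{[g-1]}\times\PP_N,\qquad Z\mapsto(Z',x).$$

Since $H^0(L)\to H^0(L|_Q)$ is onto, we have $h^0(\OO_Q(Z'))=h^0(L|_Q(-Z))=1$. The degree of $Z'$ equals the genus of $Q$, so $H^0(\omega_Q(-Z'))=0$. Hence $H^0(I_{Z'}\otimes L\otimes K)=0$. This says that $H^0(I_{Z'}\otimes L)\to H^0(N)$ is injective. Thus $(Z',x)$ determines the pencil, and therefore $Z$. Both sides have dimension $2g$, so the map is birational.

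\emph{The forms.} Let $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$ be two first-order variations of $(\alpha,\beta)$, and put $q=\alpha_1\beta_2-\alpha_2\beta_1$. The value of $\omega$ on the two resulting displacements of a base point $p$ is $q\omega/(d\alpha\wedge d\beta)$ evaluated at $p$. Up to a universal sign, this is the residue at $p$ of the $1$-form $\Res_Q(q\omega/\alpha\beta)$ on $Q$. The remaining poles of this $1$-form lie in $Q\cap\Gamma$. By the residue theorem,
\begin{equation}\label{abel}
\omega^{[g]}(Z)+\omega^{[g-1]}(Z')=\pm\sum_{p\in Q\cap\Gamma}\Res_p\frac{q\rho}{\alpha\beta},
\end{equation}
with a universal sign. The right-hand side involves only restrictions to $\Gamma$.

Now apply the same computation to pencils of lines in $\PP_N$, equipped with the form $\omega_N$ that has a simple pole along $\Gamma$ with residue $\rho$. Such a pencil has the single base point $x$. So the right-hand side of \eqref{abel} equals $x^*\omega_N$.

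The group $\Pic^0\Gamma$ acts on $\Gamma$, preserves $\rho$, and is transitive on line bundles of degree $3$. Hence $(\PP_N,\omega_N)\cong(\PP^2,\omega)$. By Lemma \ref{forms} we conclude that $\Sigma^{[g]}\sim\Sigma^{[g-1]}\times\Sigma$, and the claim follows by induction.
\end{proof}

\section{Moduli spaces of line bundles on curves}\label{sec:curves}
In this section, $Y\to\PP^1$ is a relatively minimal rational elliptic surface with a section. The fibre class is $f=-K$, and $s$ is an anticanonical section. Its divisor $D$ is a fibre, of arbitrary type. We start with three computations of bivectors. The first is due to Bottacin \cite{Bot2}, and results close to the other two appear in \cite{Rai1,Rai2}.

\begin{lemma}\label{ideal}
On the locus of reduced $Z\in Y^{[g]}$ disjoint from $D$, the bivector of the complete family $\{I_Z\}$ is the inverse of $\pm\omega^{[g]}$.
\end{lemma}

\begin{proof}
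Let $\delta\in\Ext^1(\OO_Z,I_Z)$ be the class of $\OO_Y$. A tangent vector $\varphi\in\Hom(I_Z,\OO_Z)$ has Kodaira--Spencer classes $\pm\delta\varphi$ for $I_Z$ and $\pm\varphi\delta$ for $\OO_Z$. As $s$ is invertible near $Z$, we have $\delta\varphi=\Pi_s(\delta s^{-1}\varphi)$. So $\Pi_s$ is invertible. Its inverse sends $(\varphi,\varphi')$ to $\tr(\delta s^{-1}\varphi\delta\varphi')=\pm\tr(s^{-1}\varphi\delta\varphi'\delta)$. This is Mukai's form for the family $\OO_Z=\bigoplus\OO_{z_i}$.
\end{proof}

\begin{lemma}\label{mutation}
Let $0\to K\to I\xrightarrow{u}G\to0$ be a family of exact sequences over $M$. Assume that the sheaves $G$ form a complete family, that $I=I_Z\otimes N$ for a fixed line bundle $N$, and that $H^*(I)=0$. Then $G\mapsto Z$ maps the bivector of $M$ to the bivector of $\{I_Z\}$.
\end{lemma}

\begin{proof}
The hypothesis gives $\RHom(K,I\otimes K)=0$ and, dually, $\RHom(I,K)=0$. By the first vanishing, any $\kappa\in\Ext^1(I,I\otimes K)$ can be written as $\vartheta u$ with $\vartheta\in\Ext^1(G,I\otimes K)$. By \eqref{covector}, the pullback of $\kappa$ to $M$ is $u\vartheta$, and $\Pi_s$ sends it to $\xi=su\vartheta$. The image $\eta\in\Ext^1(I,I)$ of $\xi$ satisfies $u\eta=\xi u=u\,s\kappa$. By the second vanishing, $\eta=s\kappa$.
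\end{proof}

\begin{lemma}\label{hecke}
Let $M$ be a complete family of line bundles $G$ on smooth curves of $Y$. Let $p\colon M\to Y$ be a morphism with $p(G)\in\operatorname{Supp}G$ whose differential kills the image of $\Pi_s$. If the family of sheaves $G'=G(-p)$ is complete, then it defines the same bivector on $M$.
\end{lemma}

\begin{proof}
Let $u\colon G'\to G$ be the inclusion, and take $\vartheta\in\Ext^1(G,G'\otimes K)$. By \eqref{covector}, $u\vartheta$ and $\vartheta u$ are the same covector. These covectors form a subspace of codimension at most $\dim\Ext^1(G,\OO_p)=1$. As both bivectors are skew-symmetric, it suffices to compare them on this subspace.

Put $\nu=s\vartheta\in\Ext^1(G,G')$, and let $V$ be the corresponding extension. The two bivectors produce the first-order deformations $G_\epsilon$ and $G'_\epsilon$ with classes $u\nu$ and $\nu u$. These are the pushout and the pullback of $V$ along $u$. The composite $G'_\epsilon\subset V\subset G_\epsilon$ lifts $u$. Its cokernel is a self-extension of $\OO_p$, split by $V/G'_\epsilon$. So $G'_\epsilon$ is the kernel of a surjection $G_\epsilon\to\OO_p[\epsilon]$.

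Such a surjection is unique up to a unit, because $G_\epsilon$ is locally cyclic. By hypothesis, $p$ does not move along the tangent vector $u\nu$. Hence the Kodaira--Spencer class of this vector for the family $G'$ is $\nu u$, as required.
\end{proof}

We can now state the reduction result of this section. It is a form of separation of variables (compare \cite{Hur}).

\begin{prop}\label{sov}
Let $M\subseteq\Spl(Y)$ be a smooth irreducible open subset consisting of line bundles on curves of a linear system $|C|$. Put $c=C\cdot f$ and $g=p_a(C)$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $c\geq2$, $C$ is nef, and the supports are smooth and connected;
\item[(b)] $c=1$, each support is the union of a fixed section $\sigma$ and $g$ distinct smooth fibres, and the line bundles have one and the same degree on all these fibres.
\end{enumerate}
Then $\dim M=2g+c-1$, and restriction of the support to $D$ defines a rational map $\gamma\colon M\dashrightarrow\PP^{c-1}$. Moreover:
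\begin{enumerate}
\item if $C$ is primitive in $\Pic Y$, then $M\sim Y^{[g]}\times\PP^{c-1}$ over $\PP^{c-1}$;
\item in general, $M\times_{\PP^{c-1}}B\sim Y^{[g]}\times B$ over $B$, for a generically finite map $B\to\PP^{c-1}$ of degree at most $c$;
\item the support map $M\to|C|=\PP^{g+c-1}$ is dominant, and the functions pulled back from $|C|$ commute.
\end{enumerate}
\end{prop}

\begin{proof}
We have $h^0(K+C)=h^0(\omega_C)=g$ and $h^0(C)=g+c$. The second equality follows from Theorem \ref{harb} in case (a), and from $|C|=\sigma+|gf|$ in case (b). Line bundles on curves have no obstructions, so $M$ is open in a component of the relative Picard scheme over an open subset of $|C|$. This gives the dimension of $M$ and the dominance of the support map.

Let $\PP^{c-1}$ be the projective space of lines in $H^0(C)/sH^0(K+C)$, and let $\gamma(G)$ be the class of the equation of the support of $G$. A class $s\kappa$ restricts to zero on $D$. So along the tangent vector $s\kappa$ the sheaf $G|_D$ does not move to first order, and neither does its Fitting divisor. As $H^0(\OO_D)=\CC$, the differential of $\gamma$ kills the image of $\Pi_s$.

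(1) We claim that, after a twist by a line bundle on $Y$, the general member of $M$ has the form
\begin{equation}\label{good}
G=\omega_C(-Z),\qquad H^0(G)=0,
\end{equation}
where $C$ now denotes the support and $Z$ consists of $g$ distinct smooth points of $C\setminus D$.

In case (a), the lattice $\Pic Y$ is unimodular, so we can arrange that $\chi(G)=-1$. Then $\omega_C\otimes G^{-1}$ is a general line bundle of degree $g$, which proves the claim. In case (b), twist by multiples of $\sigma$ and $f$ so that $G$ has degree $0$ on the fibres and $g-2$ on $\sigma$. Then $\omega_C\otimes G^{-1}$ has degree $1$ on the fibres and $0$ on $\sigma$. For general $G$ it has a unique section up to scalars, which vanishes at one general point of each fibre. Since $\chi(G)=-1$, the claim follows again.

By \eqref{good} there is an exact sequence
$$0\to K\to I_Z(K+C)\to G\to0 .$$
Its middle term has $H^0=H^2=0$ and Euler characteristic $0$, so it has no cohomology. By Lemmas \ref{ideal} and \ref{mutation}, the map $G\mapsto(Z,\gamma(G))$ carries $\Pi_s$ to the product bivector on $Y^{[g]}\times\PP^{c-1}$, up to the sign of the first factor. That sign can be reversed by the fibrewise inversion of $Y$.

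Two equations of curves through $Z$ that agree on $D$ differ by $s$ times an element of $H^0(I_Z(K+C))=0$. So $(Z,\gamma(G))$ determines $C$, and hence $G$. The dimensions agree, so the map is birational.

(2) In case (b) the class $C$ is primitive, so assume (a). Choose a component $\Theta$ of $D$ with $C\cdot\Theta>0$, and put
$$B=\{(T,p)\in\PP^{c-1}\times\Theta\mid T\text{ vanishes at }p\}.$$
As $|C|$ is base point free, $B$ is irreducible and has degree $C\cdot\Theta\leq c$ over $\PP^{c-1}$. A dense open subset of $M\times_{\PP^{c-1}}B$ is \'etale over $M$. It parametrizes pairs $(G,p)$ where $p$ is a transversal intersection point of $\operatorname{Supp}G$ with $\Theta$. The differential of $p$ kills the image of $\Pi_s$, since that of $\gamma$ does.

The operation $(G,p)\mapsto(G(-p),p)$ is invertible in families, so it preserves completeness. By Lemma \ref{hecke} it preserves the bivector. After twisting by a sufficiently ample line bundle and applying this operation repeatedly, we reach $\chi(G)=-1$. The argument for (1) now shows that $(G,p)\mapsto(Z,(\gamma(G),p))$ is Poisson and birational.

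(3) On the fibre $Y^{[g]}$ over a general point of $B$, the general level set of the support map consists of subschemes $Z$ of a fixed curve. It has dimension $g$, and $\omega^{[g]}$ vanishes on it. So it is Lagrangian.
\end{proof}

\section{Bundles on rational elliptic surfaces}\label{sec:ell}
Let $\pi\colon S\to\PP^1$ be a relatively minimal rational elliptic surface with a section $e$ and fibre class $f$. We identify $K_S$ with $\pi^*\OO(-1)$, and anticanonical sections with elements of $H^0(\PP^1,\OO(1))$. Let $M\subseteq\Spl(S)$ be an irreducible open set of vector bundles $F$ of rank $r\geq2$. After a twist we may assume that $c_1(F)$ is ample. Put
$$d=c_1(F)\cdot f,\qquad c=\gcd(r,d),\qquad a=r/c,\qquad b=d/c .$$

\subsection{The transform}
We use the following theorem of Bridgeland \cite[\S4 and Theorem 5.3]{Bri}. The slope of a one-dimensional sheaf $A$ with respect to $H$ is $\chi(A)/(H\cdot c_1(A))$.

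\begin{theorem}\label{bridge}
Let $H$ be an ample class on $S$ with $\gcd(b,aH\cdot f)=1$. Let $Y$ be the component of the relative moduli space of $H$-stable sheaves on the fibres of $\pi$ that contains the stable bundles of rank $a$ and degree $b$ on the smooth fibres. Then $\pi_Y\colon Y\to\PP^1$ is a smooth projective elliptic surface, there is a universal sheaf $\cP$ on $S\times_{\PP^1}Y$, and the integral functor $\Psi\colon D^b(Y)\to D^b(S)$ with kernel $\cP$ is an equivalence.
\end{theorem}

The choice of $H$ matters on reducible fibres. Put $H_m=mc_1(F)+e$. For large $m$ this class is ample, and $H_m\cdot f=md+1$ is prime to $b$. There are only finitely many classes $c_1(A)$ of subsheaves $A$ of sheaves with $c_1=af$ on a fibre. For each of them, the set of integers smaller than $b(H_m\cdot c_1(A))/(aH_m\cdot f)$ is independent of $m$ for $m\geq m_0$, say. We take $H=H_{m_0}$. The sheaves $\cP_y=\Psi(\OO_y)$ are then $H_m$-stable for all $m\geq m_0$, and they form a complete family. Write $\Phi=\Psi^{-1}$.

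\begin{lemma}\label{poisson}
The surface $Y$ is rational and relatively minimal, and has a section. There is an identification $K_Y\cong\pi_Y^*\OO(-1)$ with the following properties, for every $0\neq s\in H^0(\PP^1,\OO(1))$:
\begin{enumerate}
\item $\Phi$ preserves the bivector $\Pi_s$ of every complete family of sheaves whose transforms are sheaves;
\item $(Y,s)\sim(S,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $q\colon Y\dashrightarrow S$ by $\det\cP_y\cong\OO(q(y)+(b-1)e)$ on the smooth fibres. By \cite{Ati}, this is a birational map over $\PP^1$. The functor $\Phi$ commutes with Serre functors, and also with tensoring by line bundles from $\PP^1$. Hence $K_Y\cong\pi_Y^*\OO(-1)$. This proves the first sentence. Fix such an isomorphism. It gives natural isomorphisms $\iota\colon\Phi(A\otimes K_S)\to\Phi(A)\otimes K_Y$ with $s\iota=\Phi(s)$.

(1) The maps $z\mapsto\tr(\iota\Phi(z))$ form a second system of Serre traces on $D^b(S)$. They therefore equal $z\mapsto\tr(z\mu_A)$ for unique automorphisms $\mu_A$ of $A$. Cyclicity of the two traces gives $u\mu_A=\mu_{A'}u$ for every $u\colon A\to A'$. On a simple sheaf, $\mu_A$ is a scalar. Every simple sheaf receives a nonzero map from a line bundle, and every line bundle has a nonzero map to a given skyscraper sheaf. So the scalar is the same for all simple sheaves. Rescale the isomorphism $K_Y\cong\pi_Y^*\OO(-1)$ to make it $1$. Then $\Phi$ on tangent spaces and $\iota\Phi$ on cotangent spaces preserve the pairing and intertwine the multiplications by $s$.

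(2) By (1), the form of $(Y,s)$ is Mukai's form for the family $\cP$. Over a dense open subset of $Y$, and for $j\gg0$, there are exact sequences of flat families on the fibres
$$0\to\OO(-je)^{a-1}\to\cP_y\to\OO(q(y)+ke)\to0,$$
$$0\to\OO(ke)\to\OO(q(y)+ke)\to\OO_{q(y)}\to0 .$$
The two families on the left are pulled back from $\PP^1$, so their Mukai forms vanish. By additivity, the form of $\cP$ is the pullback by $q$ of the form of $(S,s)$.
\end{proof}

We have $\Ext^2(F,\cP_y)=0$ and $\chi(F,\cP_y)=rb-ad=0$, and $\RHom(F,\cP_y)=\RHom(\Phi F,\OO_y)$. So $\Phi F$ is represented by a map between two vector bundles of equal rank, placed in degrees $-1$ and $0$. Let
$$\Delta_F\in H^0(Y,\OO(C)),\qquad C=c_1(\Phi F),$$
be its determinant. It vanishes exactly at the points $y$ with $\Hom(F,\cP_y)\neq0$. If $\Delta_F\neq0$, then $\Phi F$ is a sheaf supported on the curve $C_F=\{\Delta_F=0\}$, and its fibre at $y$ is $\Hom(F,\cP_y)^*$.

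The proof of the next lemma follows the idea of the positivity lemma of \cite{BM}.

\begin{lemma}\label{nef}
For every component $\Theta$ of a fibre of $\pi_Y$, we have $C\cdot\Theta\geq0$.
\end{lemma}

\begin{proof}
Let $N$ be a line bundle on $\Theta$ of degree so large that $A=\Psi(N)$ is a sheaf. It is supported on a fibre. Fix $m\geq m_0$. Suppose that $0\ne A'\subseteq A$ is zero-dimensional, or is $H_m$-semistable of slope larger than that of the $\cP_y$. Then $\Ext^i(A',\cP_y)=0$ for all $i\leq0$ and all $y$, so $\Phi A'$ has cohomology only in negative degrees. Hence $\Hom(A',A)=\Hom(\Phi A',N)=0$, a contradiction. It follows that
$$a(H_m\cdot f)\,\chi(A)\leq b\,H_m\cdot c_1(A).$$
Letting $m\to\infty$ gives $r\chi(A)\leq c_1(F)\cdot c_1(A)$. Therefore $-C\cdot\Theta=\chi(\Phi F,N)=\chi(F,A)\leq0$.
\end{proof}

\subsection{Generic restrictions to the fibres}
Call a vector bundle $W$ on a fibre $S_t$ \emph{regular} if $\Hom(W,\cP_y)$ has dimension at most one for all $y\in Y_t$, and vanishes for all but finitely many $y$. This condition is open in families. It is invariant under twisting by $\Pic^0(S_t)$, because such twists permute the sheaves $\cP_y$.

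\begin{prop}\label{generic}
For general $F\in M$, we have $\Delta_F\ne0$ and $\dim\Hom(F,\cP_y)\leq1$ for all $y\in Y$. Moreover, $C\cdot f=c$, and:
\begin{enumerate}
\item if $c\geq2$, then $C_F$ is reduced and has no vertical components;
\item if $c=1$, then every vertical component of $C_F$ is a smooth fibre, and the restrictions of $\Phi F$ to these fibres all have the same degree.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Bun_t$ be the stack of vector bundles on $S_t$ with the same rank as $F$, and with the same degree as $F$ on each component. It is smooth. It is also irreducible: after a large twist, any such bundle is an extension of its determinant by $\OO^{r-1}$, and the determinants lie in one component of $\Pic(S_t)$.

For the trace-free endomorphisms we have $H^2(\mathcal End_0F\otimes K_S)=H^0(\mathcal End_0F)^*=0$. Since $\OO(-S_t)\cong K_S$, the map $H^1(\mathcal End_0F)\to H^1(\mathcal End_0F|_{S_t})$ is onto. Hence
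\begin{equation}\label{versal}
M\times\Pic^0(S_t)\to\Bun_t,\qquad(F,N)\mapsto F|_{S_t}\otimes N,
\end{equation}
is a smooth morphism for every $t$.

\emph{Singular fibres.} We claim that $\Bun_t$ contains a regular bundle. Let $R$ be the completed local ring of $\PP^1$ at $t$. The functors $\Phi$ and $\Psi$ are compatible with the flat base change to $R$. For each component $\Theta$ of $Y_t$, choose $C\cdot\Theta$ general points of $\Theta$; this makes sense by Lemma \ref{nef}. Through each of them choose a germ of a curve in $Y_R$ transversal to $\Theta$. Let $C_0$ be the union of these germs. It is finite and flat over $R$.

The sheaf $\mathcal W=\Psi(\OO_{C_0})$ on $S_R$ is flat over $R$. Its closed fibre $W$ is an iterated extension of sheaves $\cP_y$, so it is pure of dimension one. Thus $\mathcal W$ has depth two at closed points, and is locally free. For every coherent sheaf $A$ on $S_t$,
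$$\chi(\mathcal W,A)=-C_0\cdot c_1(\Phi A)=-C\cdot c_1(\Phi A)=\chi(F,A).$$
Taking for $A$ the structure sheaves of points and of components shows that $W\in\Bun_t$. Finally, $\Hom(W,\cP_y)=\Hom(\OO_{C_0},\OO_y)$, so $W$ is regular.

By the claim and \eqref{versal}, a general $F$ is regular on each of the finitely many singular fibres.

\emph{Smooth fibres.} On a smooth fibre, $\Phi$ identifies the semistable bundles in $\Bun_t$ with the sheaves of length $c$ on $Y_t$. The regular bundles correspond to the cyclic sheaves. Locally, sheaves of length $c$ are $c\times c$ matrices up to conjugation, so the non-cyclic ones have codimension $3$. The general one is a sum of $c$ distinct points.

The bundles whose Harder--Narasimhan factors have ranks and degrees $(r_i,d_i)$ form a stratum of codimension
$$\sum_{i<j}(r_jd_i-r_id_j)\geq rd_1-r_1d .$$
For an unstable stratum, the right-hand side is a positive multiple of $c$. So an unstable stratum has codimension at least two, unless $c=1$, there are two factors, and $r_2d_1-r_1d_2=1$. In that case $(r_1,d_1)$ is determined by $(r,d)$. The bundle is then $W_1\oplus W_2$ with both summands stable, and $\Hom(W_1\oplus W_2,\cP_y)=\Hom(W_2,\cP_y)$ is one-dimensional for all $y\in Y_t$.

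All these loci are invariant under $\Pic^0(S_t)$. By \eqref{versal}, those of codimension at least two have preimages of codimension at least two in $M$. As $t$ moves in a curve, a general $F$ avoids them on all smooth fibres. On one fixed smooth fibre, a general $F$ is a sum of $c$ distinct stable bundles. So $C_F$ meets the corresponding fibre of $Y$ transversally in $c$ points.

This proves everything except the last assertion of (2). On a vertical component $Y_t$ of $C_F$, the restriction of $\Phi F$ is the line bundle with fibres $\Hom(W_2,\cP_y)^*$. Its degree is constant, because the pairs $(t,W_2)$ form a connected family.
\end{proof}

\begin{corollary}\label{spectral}
The functor $\Phi$ identifies a dense open subset of $M$ with an open subset of $\Spl(Y)$ that satisfies the hypotheses of Proposition \ref{sov}.
\end{corollary}

\begin{proof}
By Proposition \ref{generic}, for general $F$ the sheaf $G=\Phi F$ is the locally cyclic cokernel of a square matrix. So it is a line bundle on $C_F$. These sheaves form a complete family and are pairwise non-isomorphic, so they form an open subset of $\Spl(Y)$. The line bundle $G$ deforms along with any small deformation of its support. Hence $C_F$ is a general member of $|C|$. The curve $C_F$ is connected, since $G$ is simple.

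Suppose that $c\geq2$. Let $\Gamma$ be a component of $C_F$ with $C\cdot\Gamma<0$. It is horizontal and $\Gamma^2<0$. By adjunction, $\Gamma^2=-1$ and $\Gamma\cdot f=1$. Then $\Gamma\cdot(C_F-\Gamma)=0$, so $C_F=\Gamma$ by connectedness, contradicting $c\geq2$. Thus $C$ is nef. By Theorem \ref{harb} and Bertini's theorem, $C_F$ is smooth, and (a) holds.

If $c=1$, then $C_F$ is the sum of a section $\sigma$ and of $g$ fibres, counted with multiplicities. The section is rigid, and the fibres are distinct in a general member of $|C|$. So (b) holds by Proposition \ref{generic}(2).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
We begin by passing from $X$ to an elliptic surface. Since $h^0(K_X^{-1})=K_X^2+1\geq2$ and the general anticanonical curve is smooth, there is a section $s'$, not proportional to $s$, with smooth divisor $E$. The section $s|_E$ has $K_X^2$ zeros, counted with multiplicities. Blow them up one after another on the strict transforms of $E$. Both $s$ and $s'$ lift to anticanonical sections at each step. At the end we obtain $\varepsilon\colon S\to X$ on which they have no common zero. So $S$ is a relatively minimal rational elliptic surface, and the last exceptional curve $e$ is a section contracted by $\varepsilon$. As is well known, such a surface has a birational morphism to $\PP^2$.

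We have $R\varepsilon_*\OO_S=\OO_X$ and $R\varepsilon_*K_S=K_X$, compatibly with traces and with multiplication by $s$. Hence $\varepsilon^*$ identifies $M$ with an open subset of $\Spl(S)$ and preserves $\Pi_s$. The fibre degree of the pulled-back bundles is $-c_1\cdot K_X$. We twist them so that their first Chern class becomes ample, which does not change $c$, and apply Section \ref{sec:ell}.

\begin{proof}[Proof of Theorem \ref{main1}]
By Corollary \ref{spectral} and Lemma \ref{poisson}(1), $M$ is Poisson birational to a moduli space to which Proposition \ref{sov} applies. In particular $\dim M=2g+c-1$, with $g=p_a(C)$. By Lemma \ref{poisson}(2) and Proposition \ref{sym},
$$Y^{[g]}\sim S^{[g]}\sim S^g\sim X^g .$$

(1) Proposition \ref{sov}(2) gives $M\times_{\PP^{c-1}}B\sim X^g\times B$. So the general fibre of $\gamma$ is irreducible and generically symplectic. A rational function on $M$ is therefore a Casimir function if and only if it comes from $\PP^{c-1}$.

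(2) By Proposition \ref{sov}(1), it suffices to show that $C$ is primitive. Suppose that a prime $p$ divides $C$. A class in $K_0(Y)$ is determined by its rank, first Chern class and Euler characteristic. So $[\Phi F]\equiv\chi[\OO_y]\pmod p$, where $\chi=\chi(\Phi F)$. Applying $\Psi$ gives $[F]\equiv\chi[\cP_y]\pmod p$. Thus
$$p\mid r,\qquad c_1(F)\equiv\chi af\pmod p .$$
The bundle $F$ is a twist of a pullback from $X$, so $c_1(F)\equiv\varepsilon^*c_1\pmod r$. Intersecting with $e$ shows that $p\mid\chi a$. Hence $p$ divides $\varepsilon^*c_1$, and so it divides $c_1$. This contradicts the coprimality of $r$ and $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
After the twist made above, the bundles $U$ are the sheaves $\cP_y$ for $y$ in a dense open subset of $Y$. Under this correspondence $\Delta_U(F)=\Delta_F(y)$. Evaluation at $g+c$ general points of $Y$ gives a basis of the dual of $H^0(\OO(C))$. So the functions $\Delta_{U_j}/\Delta_{U_0}$ are the pullbacks of a system of affine coordinates under the support map $M\dashrightarrow|C|$.

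By Proposition \ref{sov}(3), they are algebraically independent and commute. This holds for every bracket of the pencil, because $\Phi$ and the identification in Lemma \ref{poisson} do not depend on the member. The map $\gamma$ factors through $|C|$, so the field that they generate contains the Casimir functions. A general level set is open in a component of $\Pic(C_F)$, and Corollary \ref{spectral} describes the curve $C_F$.
\end{proof}

\begin{corollary}\label{classif}
Let $M_1$ and $M_2$ be moduli spaces as in Theorem \ref{main1}, on Poisson surfaces $X_1$ and $X_2$, with leaves of positive dimension. Then the following statements hold:
\begin{enumerate}
\item their general symplectic leaves are birationally symplectomorphic if and only if these leaves have the same dimension and $X_1\sim X_2$;
\item if the rank and the first Chern class are coprime for both spaces, then $M_1\sim M_2$ if and only if, in addition, $\dim M_1=\dim M_2$.
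\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{main1}(1) and Lemma \ref{periods}. A Poisson birational map preserves the field of Casimir functions, so it induces birational symplectomorphisms between general leaves. Together with (1), this gives the necessity in (2). The sufficiency is Theorem \ref{main1}(2).
\end{proof}

\begin{example}
Let $X=\PP^2$, and let $s$ vanish on the coordinate triangle, so that $\{x,y\}=xy$.
\begin{enumerate}
\item For $r=2$ and $c_1=-1$, we have $c=1$ and $g=2c_2-2$. The moduli space is Poisson birational to a torus of dimension $4c_2-4$ with the standard log-canonical bracket.
\item For $r=3$ and $c_1=1$, we have $c=3$ and $g=3c_2-6$. The same description holds, with two additional Casimir coordinates.
\item For $r=2$ and $c_1=0$, we have $c=2$ and $g=2c_2-2$. The leaves move in a pencil, and the general one is birational to a standard symplectic torus.
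\end{enumerate}
If $s$ vanishes on a triple line instead, the same spaces have rational Darboux coordinates.
\end{example}

\section{Concluding remarks}\label{sec:rem}
Theorem \ref{main1} determines the general symplectic leaf for all Chern classes. It determines the Poisson field of the whole moduli space only when $r$ and $c_1$ are coprime. In the remaining cases we need a finite extension of the field of Casimir functions. Removing this extension for all Chern classes on $\PP^2$ would, by \cite{Sch2}, prove the rationality of the fields of matrix invariants that occur there. For primitive classes the moduli spaces on $\PP^2$ are known to be rational, and we are led to the following question.

\begin{question}
Suppose that the class of the bundles in $M$ is primitive in $K_0(X)$. Is it true that $M\sim(X,s)^g\times\PP^{c-1}$?
\end{question}

Our proof uses a pencil of anticanonical curves, which a general Poisson rational surface with $K^2\leq0$ does not have. The results of Sections \ref{sec:sym} and \ref{sec:curves} suggest that the pencil is only a tool.

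\begin{question}
Does Theorem \ref{main1}(1) hold, with a suitable number of Casimir functions, for every rational surface with a nonzero anticanonical section?
\end{question}

\end{document}
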